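# Whitney's approximation theorem in Hilbert space: higher derivatives and the Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximation of $C^k$ maps on $\ell_2$, together with their first $k$ derivatives, for $k\ge2$. Every real-valued $C^2$ function is a $C^2$-fine limit of real-analytic functions. For every $k$ and every Banach target, $C^k$-fine analytic approximation holds under a logarithmic Dini condition on the $k$-th derivative. Without such a condition, Whitney's theorem is false for Banach-valued maps, for every $k\ge 2$. For $k=2$ the Dini condition is the exact threshold.

## 1. Introduction

Throughout, $H=\ell_2$, $U\subset H$ is open, and $Y$ is a real Banach space. Derivatives are Fréchet derivatives, measured in operator norm, and polynomials are continuous. Put
$$|f|_k(x)=\max_{0\le i\le k}\|D^if(x)\|.$$
Call $f\in C^k(U,Y)$ **approximable** (to order $k$) if for every continuous $\varepsilon:U\to(0,\infty)$ there is a real-analytic $g:U\to Y$ with $|f-g|_k\le\varepsilon$ on $U$. Whitney [Wh] proved that in finite dimensions every $C^k$ map is approximable.

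**Previous results.** The regularization formulas of Lasry and Lions [LL] in Hilbert space, and of Cepedello Boiso [C] in superreflexive spaces, give approximants of class $C^{1,\alpha}$. They do not reach higher orders. The following was known about Whitney's theorem on $H$.

- For $k=0$ it holds, by Kurzweil [K].
- For $k=1$, Moulis [M, Theorem 1] proved it with $C^\infty$ approximants. Azagra, Fry and Keener [AFK1] obtained uniform analytic approximation of bounded Lipschitz functions together with their derivative, when the derivative is uniformly continuous. Wang [Wa] recently proved the full analytic statement, for all Banach targets and even for nonseparable Hilbert spaces.
- For $k\ge2$, the best result I know is that of Moulis from 1971 [M, Theorem 2]: maps of class $C^{2k-1}$ are $C^k$-fine limits of $C^\infty$ maps.

The problem of analytic approximation to order $k$ is "Question two" in [AFK2], where it is posed for spaces with a separating polynomial. To my knowledge it was open on $H$ for every $k\ge2$, even for real-valued $C^\infty$ functions.

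**New results.** A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. A map $A$ *has modulus* $\omega$ if $\|A(x)-A(x')\|\le\omega(|x-x'|)$.

**Theorem A.** *Let $k\ge2$ and $f\in C^k(U,Y)$. Suppose that near each point $D^kf$ has a modulus $\omega$ with*
$$\int_0^1\omega(t)\Big(\log\frac1t\Big)^{k-2}\,\frac{dt}t<\infty. \tag{1}$$
*Then $f$ is approximable. In particular this holds if $f$ is locally $C^{k,\alpha}$ for some $\alpha>0$.*

**Theorem B.** *Every $f\in C^2(U,\mathbb R)$ is approximable to order $2$. More generally, so is every $f\in C^2(U,Y)$ such that $Df(x)$ is a compact operator for each $x$.*

**Theorem C.** *Let $k\ge2$ and let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$. There are a separable Banach space $Y$, a number $\varepsilon>0$, and a $C^k$ map $F:H\to Y$ with bounded support such that $D^kF$ has modulus $\omega$ and no $C^{k+1}$ map $G:H\to Y$ satisfies $|F-G|_k\le\varepsilon$ on the unit ball.*

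Together with [K] and [Wa], these theorems give the following.

**Corollary.**

1. *Whitney's theorem holds for all $C^k$ maps from $\ell_2$ into all Banach spaces if and only if $k\le1$.*
2. *It holds for all $C^2$ maps from $\ell_2$ into Banach spaces whose second derivative has modulus $\omega$ if and only if $\int_0^1\omega(t)\,dt/t<\infty$.*

Two questions remain open for $k\ge3$: whether real-valued functions need any condition on the modulus, and what the exact threshold is for general targets. For $\omega(t)=(\log 1/t)^{-\gamma}$ near $0$, Theorem A applies when $\gamma>k-1$ and Theorem C when $0<\gamma\le1$.

**Methods and credit.** Section 2 follows the Gaussian gluing method of Whitney and Kurzweil. The same scheme, including a rescaling step, is used to first order in [Wa]. Truncation by tail norms is an idea of Moulis. The new step in Theorem A is to replace the derivatives in Taylor's formula by finite differences at all dyadic scales, so that no derivative is lost.

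Theorem C uses averaging over symmetries, in the spirit of the obstructions to *uniform* smoothness in [We] and [NS]. The new step is to show that an obstruction in one ball forces an obstruction in an arbitrarily small ball inside it.

**Notation.** Let $(u_n)$ be the standard basis of $H$. Let $P_n$ be the orthogonal projection onto $E_n=\operatorname{span}(u_1,\dots,u_n)$, with $P_0=0$, and let $Q_n=I-P_n$. Put $t_p=2^{-p}$. Fix $\beta\in C_c^\infty((-1,1))$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac12,\frac12]$. "Smooth" means $C^\infty$. By concavity, $\omega(t)/t$ is nonincreasing, so $t\le C\omega(t)$ on bounded intervals.

## 2. Gluing

Given an open cover of $U$, choose balls $B(x_j,\rho_j)$, $j\ge1$, each inside a member of the cover, such that the balls $B(x_j,\rho_j/2)$ cover $U$. Put
$$q_j(x)=\frac{|x-x_j|^2}{\rho_j^2},\qquad \psi_j=\beta(q_j)\prod_{l<j}\big(1-\beta(q_l)\big). \tag{2}$$
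This is a locally finite partition of unity on $U$. Each $\psi_j$ is supported in $B(x_j,\rho_j)$ and has bounded derivatives of every order.

Let $\mathcal E$ be the class of $C^k$ maps $f$ such that each point of the domain has a neighbourhood $V$ on which $f$ is a limit of polynomials in the norm $\sup_V|\cdot|_k$. It contains the analytic maps. It is closed under locally finite sums and under multiplication by its scalar members.

By the finite-dimensional Weierstrass theorem, which holds with derivatives and with Banach values, $\mathcal E$ also contains:

- smooth functions of its scalar members;
- every map that is locally of the form $x\mapsto\Phi(q(x))(x)$, where $q:H\to\mathbb R^m$ is a polynomial and $\Phi$ is a $C^k$ map from $\mathbb R^m$ into the Banach space of polynomials $H\to Y$ of degree at most $k$.

**Lemma 1.** *Every $f\in\mathcal E$ is approximable.*

*Proof.* First let $\varepsilon$ be constant. Choose a partition (2) and polynomials $\pi_j$ with $|\psi_j(f-\pi_j)|_k\le2^{-j}\varepsilon$. The entire functions
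$$\beta_\lambda(w)=\sqrt{\lambda/\pi}\int\beta(s)e^{-\lambda(w-s)^2}ds$$
tend to $\beta$ in the Schwartz topology on $\mathbb R$ as $\lambda\to\infty$. They satisfy
$$|\beta_\lambda(w)|,\ |1-\beta_\lambda(w)|\le e^{\lambda(\operatorname{Im}w)^2},\qquad 
|1-\beta_\lambda(w)|\le e^{\lambda(\operatorname{Im}w)^2-\lambda/16}\ \text{ if }|\operatorname{Re}w|\le\tfrac14 .$$
Put $\theta_l=2^{-l}\rho_l^4(1+|x_l|)^{-2}$ and
$$\tilde\psi_j=\beta_{\lambda_j\theta_j}(q_j)\prod_{l<j}\big(1-\beta_{\lambda_j\theta_l}(q_l)\big).$$
Choose $\lambda_j$ so large that $|(\tilde\psi_j-\psi_j)\pi_j|_k\le2^{-j}\varepsilon$ on $H$. This is possible because the first factor decays faster than any polynomial. Require also that $\|\pi_j\|\le2^{-j}e^{\lambda_j/j}$ on the ball of radius $j$ in the complexification of $H$. Then $g=\sum_j\tilde\psi_j\pi_j$ satisfies $|f-g|_k\le2\varepsilon$ on $U$.

To see that $g$ is analytic, fix $x\in B(x_n,\rho_n/2)$. Let $z=x'+iv$ with $|x'-x|,|v|<\delta\le1$. Since $\operatorname{Im}q_l(z)=2\langle x'-x_l,v\rangle/\rho_l^2$, we have
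$$\sum_l\theta_l(\operatorname{Im}q_l(z))^2\le4(1+|x|)^2\delta^2 .$$
For small $\delta$ this is at most $\theta_n/32$, and $|\operatorname{Re}q_n(z)|\le\frac14$. Hence $|\tilde\psi_j(z)|\le e^{-\lambda_j\theta_n/32}$ for $j>n$. The series therefore converges uniformly on a complex neighbourhood of $x$.

Now let $\varepsilon$ be continuous. Take a partition (2) such that $\varepsilon$ is bounded below by a positive constant on each ball. Put $\eta=\sum\delta_j\psi_j$, with $\delta_j>0$ so small that $|\eta|_k\le\min(1,\varepsilon)$. Since $1/\eta\in\mathcal E$, there is an analytic $a$ with $|a-1/\eta|_k\le1$. Since $e^af\in\mathcal E$, there is an analytic $h$ with $|e^af-h|_k\le1$. With constants depending only on $k$, we have $|a|_k\le C\eta^{-k-1}$, and so
$$|f-e^{-a}h|_k\le C|e^{-a}|_k\le Ce^{-1/\eta}\eta^{-k(k+1)}\le C\eta\le C\varepsilon.\qquad\square$$

**Lemma 2.** *Let $f\in C^k(U,Y)$. Suppose that for each $x\in U$ and $c>0$ there is an open $V\ni x$ with the following property: for every $\eta>0$ there is an approximable $g:V\to Y$ with*
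$$\|D^k(f-g)\|\le c,\qquad |f-g|_{k-1}\le\eta\qquad\text{on }V.$$
*Then $f$ is approximable.*

*Proof.* We may take the maps $g$ analytic. Given $\varepsilon$, cover $U$ by such sets $V$, chosen with $c\le\varepsilon/4$ on $V$. Take a partition (2), with corresponding constants $c_j$ and maps $g_j$. Choose $\eta_j$ so small that the following are at most $2^{-j}c_j$:
$$|\psi_j(f-g_j)|_{k-1}\quad\text{and}\quad\|D^k(\psi_j(f-g_j))-\psi_jD^k(f-g_j)\|.$$
Then $|f-\sum\psi_jg_j|_k\le\varepsilon/2$. Since $\sum\psi_jg_j\in\mathcal E$, Lemma 1 finishes the proof. $\square$

**Reduction of Theorems A and B.** It suffices to treat maps $f:H\to Y$ with bounded support and $L:=\sup\|D^kf\|<\infty$ that satisfy the hypothesis globally, and to prove the following.

> $(*)$ For every $\eta>0$ there is an approximable $g:H\to Y$ with $|f-g|_{k-1}\le\eta$ and $\|D^k(f-g)\|\le C_kL+\eta$, where $C_k$ depends only on $k$.

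Indeed, let $f$ be as in either theorem, and let $J$ be its Taylor polynomial of degree $k$ at $x_0$. For small $\rho$, put $f_0=\beta(|x-x_0|^2/\rho^2)(f-J)$, extended by zero. Taylor's formula gives $\sup\|D^kf_0\|\to0$ as $\rho\to0$.

In Theorem A, $D^kf_0$ has a constant multiple of $\omega$ as a modulus. In Theorem B, $Df_0(x)$ is compact, because $D^2f(x_0)[h,\cdot]$ is a norm limit of compact operators. Since $f=J+f_0$ near $x_0$, property $(*)$ for $f_0$ gives the hypothesis of Lemma 2.

## 3. Proof of Theorem B

We prove $(*)$ with $k=2$, and may assume $L>0$. Fix $t>0$. For each $n\ge0$, the set $\{Df(u):u\in E_n\}$ is a norm-compact set of compact operators. Hence there is $m=m(n)\ge n$ with $\|Df(u)Q_m\|\le Lt$ for all $u\in E_n$. Put $f_n=f\circ P_m\in\mathcal E$.

If $|Q_nx|\le t$, then $\|Df(\cdot)Q_m\|\le2Lt$ on the segment from $P_mx$ to $x$. Therefore, at such $x$,
$$\|f-f_n\|\le2Lt^2,\qquad\|D(f-f_n)\|\le3Lt,\qquad\|D^2(f-f_n)\|\le2L. \tag{3}$$

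Let $a_n=\beta(|Q_nx|^2/t^2)$ for $n\ge0$, let $a_{-1}=0$, and put $\varphi_n=a_n-a_{n-1}$. The family $(\varphi_n)$ is locally finite and sums to $1$. Each $\varphi_n$ is supported in $\{|Q_nx|<t\}$. We claim that for unit vectors $h$,
$$\sum_n|D^i\varphi_n(x)[h^i]|\le Ct^{-i}\qquad(i=0,1,2). \tag{4}$$

Let $n_0$ be the first index with $|Q_{n_0}x|<t$. The quantity $t^iD^ia_n(x)[h^i]$ vanishes for $n<n_0$. For $n\ge n_0$ it is a fixed smooth function of
$$|Q_nx|^2/t^2,\qquad\langle Q_nx,h\rangle/t,\qquad|Q_nh|^2 .$$
On $n\ge n_0$, each of these sequences is bounded by $1$ and has total variation at most $1$. This proves (4).

Put $g=\sum\varphi_nf_n\in\mathcal E$. Then $f-g=\sum\varphi_n(f-f_n)$. By (3), (4) and polarization, $\|D^i(f-g)\|\le CLt^{2-i}$ for $i\le2$. Taking $t$ small proves $(*)$. $\square$

## 4. Proof of Theorem A

We prove $(*)$ when $D^kf$ has a global modulus $\omega$ satisfying (1).

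### 4.1. Preparations

Convolve $f$ with the law of $\tau\sum2^{-n}X_nu_n$, where the $X_n$ are independent with a smooth density supported in $[-1,1]$. This preserves the bounds on the derivatives and the modulus. The result tends to $f$ in $\sup|\cdot|_k$ as $\tau\to0$. So we may assume that, for each $n$,
$$f(x)=\int_{E_n}f_n(x-w)\kappa_n(w)\,dw, \tag{5}$$
where $\kappa_n\in C_c^\infty(E_n)$ and $f_n$ has the same bounds and modulus. In particular, $D^jf$ restricted to $E_n$ is smooth for $j\le k$.

Call $b:H\to H$ *finite* if it is locally of the form $\tilde b\circ q$, with $q:H\to\mathbb R^m$ a polynomial and $\tilde b$ a smooth map into some $E_n$. Finite maps form a vector space. Call a finite map *$(K,p)$-admissible* if $\|D^ib\|\le Kt_p^{1-i}$ for $1\le i\le k$. This property persists when $p$ increases.

Define
$$r(x)=\sum_{n\ge1}\beta(|Q_{n-1}x|^2)\,x_nu_n,\qquad r_p(x)=t_p\,r(x/t_p),\qquad\Psi_p(x)=x-r_p(x).$$
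Near any point, all but finitely many of the coefficients $\beta(|Q_{n-1}x|^2)$ equal $1$. So $\Psi_p$ is finite.

For unit vectors $h_1,\dots,h_i$, the $n$-th coordinate of $D^ir(x)[h_1,\dots,h_i]$ vanishes unless $|Q_{n-1}x|<1$. In that case it is at most $C(|x_n|+\sum_l|\langle h_l,u_n\rangle|)$ in absolute value. Summing squares and rescaling gives
$$\|D^ir_p\|\le Ct_p^{1-i}\qquad(0\le i\le k). \tag{6}$$
The map $y_p=r_{p-1}-r_p=\Psi_p-\Psi_{p-1}$ is finite and also satisfies (6).

We use the scaled norms
$$\|h\|_p=\max_{0\le i\le k}t_p^{\,i-k}\sup_H\|D^ih\|.$$
They increase with $p$, and $|h|_k\le\|h\|_p$ and $|h|_{k-1}\le t_p\|h\|_p$.

**Lemma 3.** *Let $b$ be $(K,p)$-admissible. Let $v_1,\dots,v_n:H\to H$ be smooth with $\|D^iv_l\|\le Kt_p^{1-i}$ for $0\le i\le k$. Put $\Delta f(x)=\sum_lc_lf(b(x)+v_l(x))$.*

1. *If $\Delta$ annihilates all polynomials of degree at most $k$, then $\|\Delta f\|_p\le C\omega(t_p)$.*
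2. *If $\Delta$ annihilates all polynomials of degree less than $k$, then $\|\Delta f\|_p\le CL$.*

*Here $C$ depends only on $k$, $K$ and $\sum|c_l|$.*

*Proof.* Fix $x_0$. In case 1, subtract from $f$ its Taylor polynomial of degree $k$ at $b(x_0)$. This does not change $\Delta f$. The $a$-th derivative of the remainder at $b(x_0)+v_l(x_0)$ is at most $Ct_p^{k-a}\omega(t_p)$. In the chain rule for an $i$-th derivative at $x_0$, it is multiplied by a factor at most $Ct_p^{a-i}$. This proves case 1. In case 2, use the Taylor polynomial of degree $k-1$. $\square$

Choose $\gamma_0,\dots,\gamma_k$ with $\sum_l\gamma_l\pi(l)=\pi'(0)$ for all real polynomials $\pi$ of degree at most $k$. Put
$$\Lambda_vf(w)=\sum_{l=0}^k\gamma_lf(w+lv).$$
These operators commute. On polynomials of degree at most $k$, $\Lambda_v$ is the directional derivative $\partial_v$. For maps $v,b:H\to H$, we write $\Lambda_v^jf(b)$ for the map $x\mapsto(\Lambda_{v(x)}^jf)(b(x))$.

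Finally, put
$$\Omega_0(p)=\omega(t_p),\qquad \Omega_j(p)=\sum_{p'\ge p}\Omega_{j-1}(p').$$
Condition (1) says that $\sum p^{k-2}\omega(t_p)<\infty$. Thus $\Omega_0\le\dots\le\Omega_{k-1}<\infty$, and $\Omega_{k-1}(p)\to0$ as $p\to\infty$.

### 4.2. The multiscale step

**Lemma 4.** *Let $0\le j\le k-1$ and let $b$ be $(K,p_0)$-admissible. There is an approximable $g:H\to Y$ with*
$$\|\Lambda^j_{r_{p_0}}f(b)-g\|_{p_0}\le C(k,K)\,\Omega_j(p_0).$$

*Proof.* We use induction on $j$, for all $K$ and $p_0$ simultaneously. For $j=0$, take $g=f\circ b\in\mathcal E$.

Let $j\ge1$ and $p>p_0$. Since $r_{p-1}=y_p+r_p$, the operator $\Lambda_{r_{p-1}}^j-(\Lambda_{y_p}+\Lambda_{r_p})^j$ annihilates polynomials of degree at most $k$. By Lemma 3,
$$\|\Lambda_{r_{p-1}}^jf(b)-(\Lambda_{y_p}+\Lambda_{r_p})^jf(b)\|_p\le C\omega(t_p).$$
By the binomial formula, $(\Lambda_{y_p}+\Lambda_{r_p})^jf(b)-\Lambda^j_{r_p}f(b)$ is a fixed linear combination of the maps
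$$\Lambda^i_{r_p}f(b+ly_p),\qquad 0\le i<j,\quad 0\le l\le kj.$$
Each $b+ly_p$ is $(K',p)$-admissible, with $K'$ depending only on $k$ and $K$. The induction hypothesis therefore gives
$$\Lambda^j_{r_{p-1}}f(b)-\Lambda^j_{r_p}f(b)=s_p+d_p,$$
with $s_p$ approximable and $\|d_p\|_p\le C\Omega_{j-1}(p)$.

Define
$$g=\Lambda^j_{r_{p_0}}f(b)-\sum_{p>p_0}d_p .$$
This is a $C^k$ map satisfying the required estimate. It remains to show that it is approximable. For every $N>p_0$, telescoping gives
$$g=\Big(\sum_{p_0<p\le N}s_p+D^jf(b)[r_N^{\,j}]\Big)+R_N-\sum_{p>N}d_p, \tag{7}$$
where $R_N=\Lambda^j_{r_N}f(b)-D^jf(b)[r_N^{\,j}]$.

The map $D^jf(b(x))[(x-\Psi_N(x))^j]$ belongs to $\mathcal E$, because $b$ and $\Psi_N$ are finite and $D^jf$ is smooth on each $E_n$. So the bracket in (7) is approximable. The last sum in (7) tends to zero in $\sup|\cdot|_k$.

Let $V$ be an open set with $b(V)\subset E_n$. Such sets cover $H$ and do not depend on $N$. Let $J_w$ be the Taylor polynomial of degree $k$ of $f_n$ at $w$. By (5), for $x\in V$,
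$$R_N(x)=\int_{E_n}\kappa_n(b(x)-w)\;\big(\Lambda^j_{r_N(x)}(f_n-J_w)\big)(w)\,dw .$$
As a function of $x$, the second factor has $\|\cdot\|_N$-norm at most $C\omega(t_N)$, uniformly in $w$. This is the chain rule estimate from Lemma 3. The first factor has bounded $x$-derivatives up to order $k$, and it is supported in a set of $w$ of fixed finite measure. Hence
$$\sup_V|R_N|_k\le C_V\,\omega(t_N)\to0 .$$
Thus on each such $V$ the map $g$ is a limit of approximable maps in $\sup_V|\cdot|_k$. By Lemma 2, $g$ is approximable. $\square$

### 4.3. Conclusion

Since $x=\Psi_p(x)+r_p(x)$, the expression
$$f-\sum_{j=0}^{k-1}\frac1{j!}\Lambda_{r_p}^jf(\Psi_p)$$
vanishes whenever $f$ is a polynomial of degree less than $k$. By Lemma 3 its $\|\cdot\|_p$-norm is at most $C_kL$. Apply Lemma 4 to each term, with $b=\Psi_p$. We obtain an approximable $g$ with
$$\|f-g\|_p\le C_k\big(L+\Omega_{k-1}(p)\big).$$
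Taking $p$ large proves $(*)$, and hence Theorem A. $\square$

## 5. Proof of Theorem C

### 5.1. The example

Let $B$ be the open unit ball of $H$ and $B_0=\frac12B$. Let $\mathcal F$ be the Banach space of real $C^k$ functions on $B$ with finite norm
$$\|\varphi\|_{k,\omega}=\sup|\varphi|_k+\sup_{x\ne x'}\frac{\|D^k\varphi(x)-D^k\varphi(x')\|}{\omega(|x-x'|)}.$$
Note that $\|\varphi\|_{k,\omega}\le C\sup_B|\varphi|_{k+1}$. Write $(\lambda\mid\varphi)$ for the pairing of $\mathcal F^*$ with $\mathcal F$.

Let $\mathrm{ev}:B\to\mathcal F^*$ be the evaluation map. Taylor's formula holds uniformly on the unit ball of $\mathcal F$. Hence $\mathrm{ev}$ is $C^k$ with bounded derivatives, and $D^k\mathrm{ev}$ has modulus $\omega$. Let $Y$ be the closed linear span of its range, which is separable. Put
$$F(x)=\beta(2|x|^2)\,\mathrm{ev}(x),$$
extended by zero. Then $F=\mathrm{ev}$ on $B_0$, and $D^kF$ has modulus $C\omega$. The constant $C$ can be removed by rescaling $F$ at the end.

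Suppose that $G:H\to Y$ is $C^{k+1}$ and $|F-G|_k\le\varepsilon$ on $B$. By Theorem A, after doubling $\varepsilon$ we may assume that $G$ is smooth. Its derivatives up to order $k$ are bounded on $B$. We derive a contradiction when $\varepsilon$ is small in terms of $k$ and $\omega$.

### 5.2. Averaging over remote directions

Fix mutually orthogonal subspaces $H_N\subset H$ with $\dim H_N=N\ge2$, and a free ultrafilter $\mathcal U$ on the integers. For a bounded uniformly continuous function $A$, put
$$\mathbb M_{e,e'}A=\lim_{N\to\mathcal U}\mathbb E\,A(e,e'),$$
where $(e,e')$ is a Haar-random orthonormal pair in $H_N$. Write $\mathbb M_e$ if $A$ depends only on $e$.

In an iterated mean, the rightmost mean is taken first. Consequently only orthonormal tuples of directions matter. All integrands below are jointly uniformly continuous in the directions, and partial means inherit this property.

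Call a function on a convex open set *$n$-regular with constant $A$* if its derivatives of order at most $n-1$ exist, are bounded by $A$, and are $A$-Lipschitz. Suppose a family of functions has all derivatives up to order $n$ bounded by $A$. Then its mean is $n$-regular with constant $A$, and derivatives of order less than $n$ commute with the mean. This follows from Taylor's formula.

A *test function in $m$ variables* is a function $\phi(z,\zeta)$ on $H\times\mathbb R^m$ that depends smoothly on $\zeta$ and on finitely many continuous linear functionals of $z$. For $\mathbf e=(e_1,\dots,e_m)$, put
$$\phi_{\mathbf e}(z)=\phi(z,\langle z,e_1\rangle,\dots,\langle z,e_m\rangle).$$
For $x\in H$ and $y\in\mathbb R^m$ with $|x|+|y|<\frac12$, define
$$T\phi(x,y)=\mathbb M_{e_1}\cdots\mathbb M_{e_m}\Big(G\big(x+\textstyle\sum y_ie_i\big)\Bigm|\phi_{\mathbf e}\Big),$$
$$S\phi(x,y)=\mathbb M_{e_1}\cdots\mathbb M_{e_m}\mathbb M_e\Big(DG\big(x+\textstyle\sum y_ie_i\big)e\Bigm|\langle\cdot,e\rangle\,\phi_{\mathbf e}\Big).$$
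Thus $S\phi(x,y)=\partial_sT[\zeta_{m+1}\phi](x,y,s)|_{s=0}$.

**Lemma 5.** *Let $v_1,\dots,v_n$ be orthonormal, and let $\psi_1,\dots,\psi_n$ be smooth functions with $|\psi_l|_{k+1}\le1$ on $B$. For $\lambda\in Y$ and bounded linear $A:H\to Y$,*
$$\Big|\frac1n\sum_l\big(\lambda\mid\langle\cdot,v_l\rangle\psi_l\big)\Big|\le\frac{C\|\lambda\|}{\sqrt n},\qquad
\Big|\frac1n\sum_l\big(Av_l\mid\langle\cdot,v_l\rangle^2\psi_l\big)\Big|\le\frac{C\|A\|}{\sqrt n}.$$

*Proof.* Let $j\in\{1,2\}$. Differentiate $\langle z,v_l\rangle^j\psi_l(z)$ at most $k+1$ times in unit directions. Each resulting term is bounded by a constant times a product of $j$ factors $|\langle a,v_l\rangle|$, where $a$ is $z$ or one of the directions. The Bessel and Cauchy–Schwarz inequalities give, for all signs $\epsilon_l$,
$$\Big\|\sum_l\epsilon_l\langle\cdot,v_l\rangle^j\psi_l\Big\|_{k,\omega}\le Cn^{1-j/2}.$$
The first estimate follows from the case $j=1$. For the second, the sum is the average over random signs of
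$$\Big(A\sum\epsilon_lv_l\Bigm|\sum\epsilon_l\langle\cdot,v_l\rangle^2\psi_l\Big),$$
which is at most $C\|A\|\sqrt n$ in absolute value. $\square$

**Lemma 6.** *Let $\phi$ be a test function in $m$ variables.*

1. *If $\phi$ is even (odd) in $\zeta_i$, then $T\phi$ is even (odd) in $y_i$.*
2. *Write $\phi=\phi_0+\zeta_m\phi_1+\zeta_m^2\phi_2$, with $\phi_0,\phi_1$ independent of $\zeta_m$. For $y\in\mathbb R^{m-1}$,*
$$T\phi(x,y,0)=T\phi_0(x,y),\qquad\partial_{y_m}T\phi(x,y,0)=S\phi_1(x,y).$$

*Proof.* For part 1, replace $e_i$ by $-e_i$. For part 2, realize $e_m$ as a uniformly chosen member of a Haar-random orthonormal basis of $H_N$. The first estimate of Lemma 5 shows that $\phi-\phi_0$ contributes nothing to the value at $y_m=0$. The second shows that $\zeta_m^2\phi_2$ contributes nothing to the derivative. By part 1, $\phi_0$ contributes nothing to the derivative either. $\square$

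For $\Phi\in C^\infty(\mathbb R^M)$, let $\phi\otimes\Phi$ be the test function $\phi(z,\zeta)\Phi(\xi)$ in $m+M$ variables. The next lemma shows that, when $\phi$ vanishes near $\zeta_1=0$, an external parameter in $\Phi$ can be treated as an additional spatial variable.

**Lemma 7.** *Let $B(x,r)\subset B_0$ and $|y|<r$. Let $\phi$ vanish for $|\zeta_1|\le h$, where $h>0$. Suppose the derivatives of $G$ up to order $n\ge k$ are bounded on $B(x,r)$. Let $\Theta(\vartheta,\xi)$ be smooth on $\mathbb R\times\mathbb R^M$ and zero for $|\vartheta|\ge1$. Then*
$$K_\Theta(\vartheta,w)=T[\phi\otimes\Theta(\vartheta,\cdot)](x,y,w),\qquad|\vartheta|<1,\quad|w|<r-|y|,$$
*is $n$-regular with constant $C\|\Theta\|_{k,\omega}$. The norm is taken on $\mathbb R\times\{|\xi|<1\}$, and $C$ does not depend on $M$ or $\Theta$.*

*Proof.* Replace $\zeta_1$ by two variables $(s,s')$, and set
$$\hat\phi=\phi\big(z,\,s\sqrt{1+(s'/s)^2},\,\zeta_2,\dots,\zeta_m\big)\;\Theta\big(\arctan(s'/s),\xi\big).$$
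This vanishes for $0<|s|\le h/2$, since $\cos1>\frac12$. It therefore extends by zero to a test function. Substitute
$$s=\langle z,e_1\rangle,\quad s'=\langle z,e_1'\rangle,\quad\zeta_i=\langle z,e_i\rangle,\quad\xi_l=\langle z,e_{m+l}\rangle,$$
and call the result $\hat\phi_{\mathbf e}$. The map $z\mapsto\xi$ is a linear contraction. The product and chain rules therefore give $\|\hat\phi_{\mathbf e}\|_{k,\omega}\le C\|\Theta\|_{k,\omega}$, with $C$ independent of $M$. Hence the function
$$\mathbb M_{e_1,e_1'}\mathbb M_{e_2}\cdots\mathbb M_{e_{m+M}}
\Big(G\Big(x+y_1(e_1\cos\vartheta+e_1'\sin\vartheta)+\sum_{i\ge2}y_ie_i+\sum_lw_le_{m+l}\Big)\Bigm|\hat\phi_{\mathbf e}\Big)$$
has the asserted regularity. We show that it equals $K_\Theta$.

Fix $\vartheta$ and put
$$e=e_1\cos\vartheta+e_1'\sin\vartheta,\qquad e'=-e_1\sin\vartheta+e_1'\cos\vartheta.$$
This pair is again Haar distributed. The point at which $G$ is evaluated does not involve $e'$. In the rotated variables $\tau=\langle z,e\rangle$ and $\tau'=\langle z,e'\rangle$,
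$$\hat\phi=\phi(z,\tau,\zeta_2,\dots,\zeta_m)\,\Theta(\vartheta,\xi)+\tau'\psi$$
for some test function $\psi$. The first term gives $K_\Theta(\vartheta,w)$.

For the second term, fix $e$ and average $e'$ over an orthonormal basis of $H_N\ominus\mathbb Re$. This finite average commutes with the inner means. By Lemma 5 it is $O(N^{-1/2})$, uniformly in all directions. So the second term has mean zero. $\square$

### 5.3. Bad balls

Call a ball $B(x,r)\subset B_0$ **bad** if there are $m\ge1$, a point $y\in\mathbb R^m$ with $|y|<r$, and a test function $\phi$ vanishing on a strip $|\zeta_1|\le h$, $h>0$, such that $S\phi(x,y)\ne0$. We prove three statements.

- **(I)** If $\varepsilon$ is small, then $B_0$ is bad.
- **(II)** On a bad ball, $|G|_{k+2}$ is unbounded.
- **(III)** Every bad ball contains bad balls of arbitrarily small radius.

These statements finish the proof. By (I) and (III), there are nested bad balls shrinking to a point of $H$. Since $G$ is smooth, $|G|_{k+2}$ is bounded near that point, which contradicts (II).

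**Proof of (I).** Fix a smooth $\phi=\phi(\zeta_1)$ that vanishes near $0$ and has $\phi(\frac14)=1$. With $\mathrm{ev}$ in place of $G$, the integrand defining $S\phi(0,\frac14)$ equals $1$. Hence $|S\phi(0,\frac14)-1|\le C\varepsilon$, where $C$ depends only on $k$ and $\omega$. $\square$

**Proof of (II).** Let $y,\phi$ witness that $B(x,r)$ is bad. Since $S\phi(x,y)\ne0$, we have $T[\phi\otimes\xi](x,y,w)\ne0$ for some small $w\in\mathbb R$. Suppose that $|G|_{k+2}$ is bounded on the ball. Apply Lemma 7 with $M=1$, $n=k+2$ and $\Theta=b(\vartheta)\xi$. It gives
$$\sup|b^{(k+2)}|\le C\sup|b|_{k+1}\qquad\text{for all }b\in C_c^\infty((-1,1)),$$
which is false. $\square$

### 5.4. Proof of (III)

This is where the divergence of the Dini integral is used. For $p\ge1$, put
$$c_p=2\omega(t_p)-\omega(t_{p-1}).$$
Concavity, monotonicity and telescoping give
$$0\le c_p\le\omega(t_p),\qquad\sum_{p\le q}\frac{c_p}{t_p}\le\frac{2\omega(t_q)}{t_q},\qquad\sum_{p\le q}c_p\ge\sum_{p\le q}\omega(t_p)-\omega(1)\xrightarrow[q\to\infty]{}\infty. \tag{8}$$

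**Lemma 8.** *Let $\Theta_1,\dots,\Theta_q$ be smooth functions on a Euclidean space, supported in the ball of radius $2$, with $|\Theta_p|_{k+1}\le A$ and $D^k\Theta_p(0)=0$. Then $\Theta(\eta)=\sum_{p\le q}c_pt_p^k\Theta_p(\eta/t_p)$ satisfies $\|\Theta\|_{k,\omega}\le CA$, with $C$ independent of $q$ and of the dimension.*

*Proof.* We have $D^k\Theta(\eta)=\sum c_pD^k\Theta_p(\eta/t_p)$. Consider its increment between two points at distance $d$.

By (8), the terms with $t_p\ge d$ contribute at most $Ad\sum_{t_p\ge d}c_p/t_p\le2A\omega(d)$. At either point $\eta$, the terms with $t_p<d$ have total norm at most
$$A\omega(d)\sum_{p:\,|\eta|\le2t_p}|\eta|/t_p\le4A\omega(d).$$
So $D^k\Theta$ has modulus $10A\omega$. Since $\Theta$ is supported in the unit ball, the remaining bounds follow. $\square$

Let $B(x,r)$ be bad, with witnesses $y,\phi$ normalized by $S\phi(x,y)=2$. Let $\rho>0$ be small, with $|y|+2\rho<r$. Assume, for a contradiction, that no ball of radius $\rho$ contained in $B(x,r)$ is bad.

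Fix integers $q,M\ge1$. Constants $C$ below do not depend on $q$, $M$ or $\rho$. For $w\in\mathbb R^M$ with $|w|<\rho$ and for $1\le p\le q$, define $V_p(w)\in\mathbb R^M$ by
$$\langle V_p(w),a\rangle=T\big[\phi\otimes\langle a,\xi\rangle\beta(|\xi|^2/t_p^2)\big](x,y,w)\qquad(a\in\mathbb R^M).$$

**Step 1: two upper bounds.** For $j\in\{k,k-2\}$ and unit vectors $a_p\in\mathbb R^M$, take
$$\Theta_p(\vartheta,\xi)=\vartheta^j\beta(\vartheta)\langle a_p,\xi\rangle\beta(|\xi|^2).$$
Near the origin this is a homogeneous polynomial of degree $k\pm1$, so $D^k\Theta_p(0)=0$. By Lemmas 8 and 7, $K_\Theta$ is $k$-regular with constant $C$. For $|\vartheta|<t_q/2$,
$$K_\Theta(\vartheta,w)=\vartheta^j\sum_pc_pt_p^{\,k-j-1}\langle a_p,V_p(w)\rangle .$$

For $j=k$, we use the Lipschitz bound on $\partial_\vartheta^{k-1}K_\Theta$. For $j=k-2$, we use the Lipschitz bound on $D_w\partial_\vartheta^{k-2}K_\Theta$. Since the $a_p$ are arbitrary, we obtain respectively
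$$\sum_p\frac{c_p}{t_p}\,|V_p(w)|\le C, \tag{9}$$
$$\sum_pc_pt_p\,\big|V_p(w')-V_p(w)-DV_p(w)(w'-w)\big|\le C|w'-w|^2. \tag{10}$$

**Step 2: derivatives along a path.** Let $\mathbf u_1,\dots,\mathbf u_M$ be the standard basis of $\mathbb R^M$. Put
$$\sigma=\frac{\rho}{2\sqrt M},\qquad w^l=\sigma(\mathbf u_1+\dots+\mathbf u_l),\qquad w^0=0.$$
We claim that, for $0\le l<M$,
$$V_p(w^l)\perp\mathbf u_{l+1},\qquad\partial_{l+1}V_p(w^l)=\alpha_l\mathbf u_{l+1}\quad\text{with }\alpha_l\ge1. \tag{11}$$

By Lemma 6(1), component $l+1$ of $V_p$ is odd in $w_{l+1}$, and the other components are even in $w_{l+1}$. This gives the orthogonality and the direction of the derivative. By Lemma 6(2), applied successively to the variables $\xi_M,\dots,\xi_{l+1}$, the coefficient is
$$\alpha_l=S\big[\phi\otimes\beta(|\xi|^2/t_p^2)\big](x,y,w^l),$$
where $\xi$ and $w^l$ are now regarded as elements of $\mathbb R^l$.

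The function $1-\beta(|\xi|^2/t_p^2)$ vanishes near $0$. Using a partition of unity, write it as $\sum_{i\le l}\Phi_i$, where $\Phi_i$ is smooth and vanishes on a strip around $\{\xi_i=0\}$.

In the iterated mean defining $S[\phi\otimes\Phi_i](x,y,w^l)$, freeze the directions $e_1,\dots,e_{m+i-1}$. The remaining inner mean is $S\phi'(x',y')$, where
$$x'=x+\sum_{j\le m}y_je_j+\sigma\sum_{j<i}e_{m+j},\qquad y'=(\sigma,\dots,\sigma)\in\mathbb R^{l-i+1}.$$
Here $\phi'$ is obtained from $\phi\otimes\Phi_i$ by substituting $\langle z,e_j\rangle$ for the frozen variables. It is a test function that vanishes on a strip in its first variable.

We have $|y'|<\rho$ and $B(x',\rho)\subset B(x,r)$. This ball is not bad, so $S\phi'(x',y')=0$. Consequently
$$\alpha_l=S[\phi\otimes1](x,y,w^l).$$
Since $D^2G$ is bounded on $B$, the function $w\mapsto S[\phi\otimes1](x,y,w)$ is $C$-Lipschitz. At $w=0$ it equals $S\phi(x,y)=2$. Thus $\alpha_l\ge2-C\rho\ge1$ for small $\rho$, which proves (11).

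**Step 3: the bounds are incompatible.** Put
$$v_{p,l}=|V_p(w^l)|,\qquad R_{p,l}=|V_p(w^{l+1})-V_p(w^l)-\sigma\alpha_l\mathbf u_{l+1}|.$$
By (10) and (11), $\sum_pc_pt_pR_{p,l}\le C\sigma^2$. By (11),
$$v_{p,l+1}+R_{p,l}\ge\sqrt{v_{p,l}^2+\sigma^2}\ge v_{p,l}+\frac{\sigma^2}{2v_{p,l}+\sigma}.$$
Multiply by $t_p$, and use $t/s\ge2-s/t$ with $s=2v_{p,l}+\sigma$. This gives
$$2\sigma^2\le t_p(v_{p,l+1}-v_{p,l})+t_pR_{p,l}+\sigma^2\,\frac{2v_{p,l}+\sigma}{t_p}.$$

Multiply by $c_p$ and sum over $p\le q$ and $0\le l<M$. The first terms on the right telescope to at most $\sum_pc_pt_pv_{p,M}$, which is at most $C$ by (9). Using (9) again and $M\sigma^2=\rho^2/4$, we obtain
$$\frac{\rho^2}2\sum_{p\le q}c_p\le C+C\rho^2+\frac{\sigma\rho^2}4\sum_{p\le q}\frac{c_p}{t_p}.$$

Let $M\to\infty$ with $q$ fixed, so that $\sigma\to0$. It follows that $\sum_{p\le q}c_p\le C\rho^{-2}$ for every $q$. This contradicts (8), which proves (III) and Theorem C. $\square$
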